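\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\FR}{\mathcal F}
\newcommand{\res}[1]{\langle #1\rangle}

\begin{document}
\title{Local catenativity of D0L systems is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A D0L system is locally catenative if some word of its sequence is a concatenation of earlier words. Whether this property is decidable is one of the oldest questions about L systems. An algorithm was known for binary alphabets, and for formulas of a prescribed depth. We give an algorithm for all D0L systems. Factorizations are represented by paths in a self-similar graph, and a linear-algebraic study of the power series counting these paths shows that, after suitable reductions, the absence of a formula is always witnessed by a finite automaton. In particular, it is decidable whether a D0L language generates a finitely generated monoid.
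\end{abstract}

\maketitle

\section{Introduction}

The decidability of local catenativity is among the oldest problems in the theory of L systems. A D0L system consists of a morphism $h$ of a free monoid and a word $w$, and it generates the sequence $w_k=h^k(w)$. It is locally catenative if some $w_n$ is a concatenation of earlier terms. The same formula then holds for all later terms, as in the recurrence $w_n=w_{n-1}w_{n-2}$ of the Fibonacci words. The notion was introduced in 1973 by Rozenberg and Lindenmayer \cite{RL} in order to describe organisms composed of their own earlier stages.

Whether a given formula holds is decidable \cite{Culik}. Ehrenfeucht and Rozenberg \cite{ER78} showed that one can also decide the existence of a formula which looks back at most a given number of steps. The general problem therefore amounts to bounding this number. It was solved for binary alphabets by Choffrut \cite{Choffrut}, and Lambert \cite{Lambert} solved the commutative analogue of the binary case. To our knowledge, no algorithm has been known for three or more letters. For further background see \cite{KRS,RS,Vitanyi}.

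In this paper we prove that the problem is decidable over every alphabet. Occurrences of the words $w_k$ can be drawn as subintervals of $[0,1]$, and a formula is a chain of such intervals leading from $0$ to $1$. Chains in which every segment contains an interval of comparable length can be handled by finite automata. The difficulty lies in long chains of very short intervals, which can carry an unbounded amount of information. We count chains by power series and prove, using finitely generated modules over a polynomial ring, that from the beginning of such a chain one can always proceed arbitrarily far. This implies that the set of intervals accessible from $0$ is regular.

Section 2 reduces the problem to uniformly recurrent systems and settles the periodic ones. Section 3 translates the remaining case into the language of graphs and automata. The algebraic part of the argument is in Section 4, where two finiteness statements (Lemmas~\ref{kernel} and~\ref{cokernel}) yield the continuation property (Theorem~\ref{continuation}). In the last section we deduce the regularity of the accessible set (Theorem~\ref{regular}) and the decidability result (Theorem~\ref{main}).

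\section{Iterated morphisms}

A \emph{system} is a pair $(h,w)$, where $h:A^*\to A^*$ is a morphism over a finite alphabet and $w\in A^*$. We write $w_k=h^k(w)$, and we always discard letters that occur in no $w_k$. The set of all factors of the words $w_k$ is denoted by $L$. A \emph{formula} is an equality
\begin{equation}\label{formula}
w_n=w_{k_1}w_{k_2}\cdots w_{k_r},\qquad r\geq 1,\quad k_1,\dots,k_r<n,
\end{equation}
and the system is \emph{locally catenative} if it has a formula. Applying $h$ increases all indices by one. Hence $w$ may be replaced with any $w_m$ without changing the answer. Also, a formula for $(h^p,w)$ is a formula for $(h,w)$.

A letter $a$ is \emph{growing} if the lengths $|h^k(a)|$ are unbounded, which is a decidable property \cite{RS}. If $w$ has no growing letter, then two terms of the sequence coincide and there is a formula with $r=1$. Otherwise we call the system \emph{infinite}. The terms of an infinite system are pairwise distinct, so each of its formulas has $r\geq2$.

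We may assume that $h$ is injective. Indeed, if it is not, then by \cite{ER78} one can find a smaller alphabet $A'$ and morphisms $\psi:A^*\to A'^*$ and $\varphi:A'^*\to A^*$ with $h=\varphi\psi$. The system $(\psi\varphi,\psi(w))$ generates the words $\psi(w_k)$, and $\varphi\psi(w_k)=w_{k+1}$. Thus one system has a formula if and only if the other has.

The language $L$ is \emph{uniformly recurrent} if each of its words is a factor of all its sufficiently long words.

\begin{lemma}\label{power}
Let $(h,w)$ be infinite and locally catenative, with $h$ injective. Then there is $p\leq|A|$ such that $(h^p,w)$ is locally catenative and has a uniformly recurrent language.
\end{lemma}

\begin{proof}
By injectivity we can suppose that $\min k_j=0$ in \eqref{formula}. Let $q$ be the greatest common divisor of the numbers $n-k_j$, and let $L_i$ be the set of factors of the words $w_k$ with $k\equiv i\pmod q$. The formula shows that each $w_k$ is a factor of $w_{k+qm}$ for all large $m$. It also shows that, for $i\geq N$, the word $w_i$ is a product of words $w_j$ with $N\leq j<N+n$ and $j\equiv i\pmod q$. Therefore each $L_i$ is uniformly recurrent.

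Two uniformly recurrent factorial languages with arbitrarily long common words are equal. Hence $L_i=L_j$ implies $L_{i+1}=L_{j+1}$, and $L_i=L_j$ holds whenever the two languages share a growing letter. Let $p$ be the least period of the sequence $L_0,L_1,\dots$. Then $L_0,\dots,L_{p-1}$ are distinct and each contains a growing letter, so $p\leq |A|$. The language of $(h^p,w)$ is $L_0$. Since $p$ divides $q$, it divides all indices in \eqref{formula}.
\end{proof}

We say that $L$ is \emph{periodic} if it is the set of factors of a periodic bi-infinite word, and \emph{power-free} if, for some $m$, it contains no $m$-th power of a nonempty word. The next lemma collects known facts, cf. \cite{DL,DHS}.

\begin{lemma}\label{recurrent}
Let $(h,w)$ be infinite, with $h$ nonerasing. The language $L$ is uniformly recurrent if and only if
\begin{enumerate}
\item for some $\kappa$, each word of $L$ of length $\kappa$ contains a growing letter;
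\item the incidence matrix of $h$ restricted to growing letters is primitive; and
\item $w$ is a factor of $h^j(a)$ for some $j$ and some growing letter $a$.
\end{enumerate}
These conditions are decidable. If they hold, then $|h^k(a)|=\Theta(\lambda^k)$ for every growing $a$, where $\lambda>1$ is the Perron eigenvalue of the matrix. Moreover, $L$ is then periodic or power-free, and it is decidable which is the case.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. If they hold, there is $j$ such that $h^j(a)$ contains $w$ for every growing $a$. Every long word of $L$ contains $h^{j+k}(a)$ for some growing $a$, hence it contains $w_k$.

Condition (1) is decidable by \cite{ER83}, where systems violating it are called pushy. Condition (2) is decidable, and so is (3), because the factors of a given length of a nonerasing system can be listed. The growth estimate follows from (1) and (2).

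Let $v\in L$ and choose $k$ with $\lambda^k=\Theta(|v|)$. Then $v$ is a factor of $h^k(u)$ for some $u\in L$ of bounded length. As such words $u$ occur with bounded gaps, $v$ occurs in every word of $L$ of length $c|v|$, where the integer $c$ does not depend on $v$. So if $u^{c}\in L$ for a nonempty $u$, then $L$ has at most $|u|$ words of length $|u|$, and it is periodic by the Morse--Hedlund theorem \cite{MH}. Finally, it is decidable whether the language of a D0L system is power-free \cite{ER83}.
\end{proof}

\begin{lemma}\label{periodic}
Local catenativity is decidable for infinite nonerasing systems with a periodic language.
\end{lemma}

\begin{proof}
By listing factors we find a bi-infinite word $\mathbf x$ with least period $q$ whose language is $L$. Since $h(\mathbf x)$ is a shift of $\mathbf x$, there is a computable increasing map $\varphi:\Z\to\Z$ with $h(\mathbf x[i,j))=\mathbf x[\varphi(i),\varphi(j))$. We have $\varphi(i+q)=\varphi(i)+dq$ for an integer $d$, and $d\geq2$ because the system is infinite. The function $\psi(i)=\lim_k\varphi^k(i)/d^k$ is nondecreasing, and it satisfies $\psi(i+q)=\psi(i)+q$ and $\psi(\varphi(i))=d\psi(i)$.

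Let $w=\mathbf x[i,j)$, and let $s_k$ and $s'_k$ be the residues of $\varphi^k(i)$ and $\varphi^k(j)$ modulo $q$. Passing to a later term, we assume that $|w|\geq q$ and that the sequence $(s_k,s'_k)$ is periodic, with a period $p$. Every occurrence of $w_k$ in $\mathbf x$ begins at a position congruent to $s_k$, and $\psi$ increases along it by $d^k(\psi(j)-\psi(i))>0$. Moreover, a position is determined by its residue and its value under $\psi$. Therefore \eqref{formula} is equivalent to the conjunction of
\[
s_n=s_{k_1},\quad s'_{k_1}=s_{k_2},\quad\dots,\quad s'_{k_{r-1}}=s_{k_r},\quad s'_{k_r}=s'_n
\]
and $d^n=d^{k_1}+\dots+d^{k_r}$.

We may take $n$ to be a large multiple of $p$. The first condition, together with $r\geq2$, says that the sequence of residues of $k_1,\dots,k_r$ modulo $p$ belongs to a certain regular language. The second says that the multiset $\{k_1,\dots,k_r\}$ arises from $\{n\}$ by repeatedly replacing some $k$ with $d$ copies of $k-1$. To see this, merge the smallest terms in groups of $d$. So a formula exists if and only if the regular language contains a permutation of a word derivable from $0$ by the context-free rules $\rho\to(\rho-1)(\rho-1)\cdots(\rho-1)$ with $d$ factors, $\rho\in\Z/p\Z$. Both languages have effectively semilinear commutative images \cite{Parikh}, and the disjointness of semilinear sets is decidable \cite{GS}.
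\end{proof}

An occurrence of $v$ in $u$ has an \emph{image}, which is an occurrence of $h(v)$ in $h(u)$. We call an infinite system \emph{aligned} if $h$ is nonerasing, $L$ is uniformly recurrent, and every occurrence of $w_k$ in $w_n$ is the image under $h^k$ of an occurrence of $w$ in $w_{n-k}$. Note that $k\leq n$ automatically, since the terms are distinct and their lengths do not decrease. The following fact is a relative of Moss\'e's recognizability theorem \cite{Mosse}.

\begin{lemma}\label{aligned}
Let $(h,w)$ be infinite and nonerasing, with $L$ uniformly recurrent and power-free. Then one can compute $m$ such that $(h,w_m)$ is aligned.
\end{lemma}

\begin{proof}
Call $k\geq1$ \emph{active} if there are $u,v\in L$ with $|v|\geq\kappa$ and an occurrence of $h^k(v)$ in $h^k(u)$ which is not the image of an occurrence of $h^{k-1}(v)$ in $h^{k-1}(u)$. If $k+1$ is active because of $u$ and $v$, then $k$ is active because of $h(u)$ and $h(v)$.

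Cut $v$ into pieces with lengths in $[\kappa,2\kappa)$. If the induced occurrences of all pieces are images, then so is the whole occurrence. Hence we can require $|v|<2\kappa$. If $h^j(b)$ contains $a$, then $|h^k(a)|\leq |h^k(b)|\max_c|h(c)|^j$ for all $k$. By Lemma~\ref{recurrent}, we can therefore also impose a computable bound on $|u|$. So activity is tested on finitely many pairs $u,v$.

For each of these pairs, the number of occurrences of $h^k(v)$ in $h^k(u)$ does not decrease with $k$. It is also bounded, because the two lengths are comparable and $L$ is power-free. Hence some $k$ is not active. We find such a $k$, and then no larger number is active. It suffices to take $w_m=h^{k}(v)$, where $v$ is a term of length at least $\kappa$.
\end{proof}

\section{Tiles and automata}

From now on, until the proof of Theorem~\ref{main}, we fix an aligned system. Constants may depend on it, and they need not be computable.

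The occurrences of letters in $w_n$ are the \emph{nodes} of \emph{row} $n$. The children of a node are the nodes of its image. The positions between consecutive nodes and the two ends of the row are the \emph{cuts} of row $n$. We identify each cut with its image in the next row. In particular, there is a single \emph{first cut} and a single \emph{last cut}.

A \emph{tile} of \emph{depth} $n$ is an occurrence of $w$ in $w_n$. It has an initial and a final cut. We draw an arc from a tile $e$ to a tile $f$ if the final cut of $e$ is the initial cut of $f$, and we consider finite directed paths in the resulting graph. Every tile is reachable from itself. Read in a sufficiently deep row, a path spells a product of words $w_k$. Conversely, by alignment, every occurrence of such a product in a row comes from a path.

Let $R$ be the set of tiles of positive depth that lie on paths beginning at the first cut. We have just seen the following.

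\begin{lemma}\label{criterion}
The system is locally catenative if and only if some tile of $R$ ends at the last cut.\qed
\end{lemma}

A Perron eigenvector gives an additive length function $\ell$ on $A^*$ such that $\ell(h(a))=\lambda\ell(a)$ and $\ell(w)=1$. It is positive on growing letters and zero on the others. Giving a node of row $n$ with the letter $a$ the length $\lambda^{-n}\ell(a)$, we lay out every row on $[0,1]$. A tile of depth $n$ then occupies an interval $[\alpha,\beta)$ of length $\lambda^{-n}$, and we apply geometric terms to tiles and paths through their intervals. Intervals are understood to have positive length. By Lemma~\ref{recurrent}(1), an interval of length $O(\lambda^{-n})$ meets boundedly many nodes of row $n$. Every interval contains a tile, and only finitely many tiles are longer than a given positive number.

The descendants of the nodes of a tile $e$ form a copy of the whole structure. We denote by $t_e$ the corresponding map on nodes, cuts and tiles, as well as the increasing similarity that takes $[0,1)$ to the interval of $e$. Thus $t_{t_ef}=t_et_f$. Every tile lying in the interior of $e$ is of the form $t_ef$.

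As in the numeration of Dumont and Thomas \cite{DT}, the \emph{address} of a node of row $n$ is the sequence $i_0i_1\cdots i_n$, where $i_0$ selects a node of row $0$ and each further entry selects a child. A tile is represented by its first node, and a cut other than the last one by any node that it immediately precedes. A relation on nodes is \emph{regular} if it is accepted by a finite automaton reading the addresses in parallel, the shorter ones being padded at the end. Relations that are first-order definable from regular ones are effectively regular, and first-order sentences about them are decidable \cite{KN}.

The letter of a node is computed by a finite automaton, and the relations of being a child and of being a leftmost descendant are regular. So is adjacency in a row: adjacent nodes are a rightmost and a leftmost descendant of adjacent siblings, or of adjacent nodes of row $0$. Hence the set of tiles, the equality of cuts and the arcs are regular. Note also that nodes within distance $d$ of a given node in its row are children of nodes within distance $d$ of its parent. An automaton reading an address can therefore keep track of a bounded neighborhood of the current ancestor.

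A path is \emph{$C$-fine} if it is at least $C$ times as long as each of its tiles. It is \emph{$C$-coarse} if none of its subpaths is $C$-fine.

Fix an integer $K$. A \emph{move} in row $n$ leads from a cut of this row to the right across a word $v$ such that $|v|\leq K$ and some $h^k(v)$ is a possibly empty product of words $w_j$. There are finitely many such words, and the two ends of a move are equal or joined by a path. A \emph{descent} is a sequence of successive moves in rows $n,n+1,\dots,m$, one in each row. An \emph{ascent} is defined in the same way with rows $m,m-1,\dots,n$.

\begin{lemma}\label{coarse}
The relations between the first and the last node of a descent, and of an ascent, are regular. For every $C$ there is $K$ such that the following holds for every $C$-coarse path with the last tile $f$.
\begin{enumerate}
\item The initial cut of $f$ is reached from the initial cut of the path by an ascent followed by a descent.
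\item If the path begins at the first cut and $f$ has depth $m\geq1$, then a descent through rows $1,\dots,m$ suffices.
\end{enumerate}
\end{lemma}

\begin{proof}
The moves of a descent in rows $j,j+1,\dots$ have total length $O(\lambda^{-j})$. Hence the move in row $j$ takes place in a bounded neighborhood of the ancestor of the last node. An automaton can guess and verify the moves while it reads the address of that node. For ascents we use the first node instead.

For (2), let $c_j$, $0\leq j<m$, be the final cut of the last tile of depth at most $j$ on the path, or the first cut if there is no such tile. Let $c_m$ be the initial cut of $f$. Both $c_{j-1}$ and $c_j$ are cuts of row $j$. The tiles between them have depth at least $j$, so their total length is less than $C\lambda^{-j}$. For large $K$ there is thus a move from $c_{j-1}$ to $c_j$ in row $j$.

For (1), delete $f$ and split the rest of the path, if there is any, at the initial cut of a longest tile. The same argument turns the right part into a descent, and its mirror image turns the left part into an ascent.
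\end{proof}

\begin{lemma}\label{base}
Suppose that $w_m$ is a prefix of a product $w_{k_1}\cdots w_{k_r}$ with $k_1<m$. Then there are a regular set $B\subseteq R$ and $c>0$ such that
\begin{enumerate}
\item $t_ef\in B$ for all $e,f\in B$; and
\item every interval $J\subseteq[0,1]$ contains a tile of $B$ of length at least $c|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ consist of the tiles of any depth $n\geq1$ whose initial cut is reached from the first cut by a descent through rows $1,\dots,n$. For every $K$, this is a regular subset of $R$ satisfying (1). We show that $B$ covers $[0,1)$ if $K$ is large.

Put $s=m-k_1$. Then $w_i$ is a prefix of $w_{i+s}$ for all $i\geq k_1$. Let $u$ be a prefix of some $w_n$, with $|u|>|w_{m+s}|$. Decreasing $n$ by a multiple of $s$, we obtain $|w_{n-s}|<|u|\leq|w_n|$. Now $u$ is a prefix of the product of the words $w_{k_j+n-m}$, the first of which is $w_{n-s}$. Remove from $u$ the factors of this product that it contains entirely. There are at least one and at most $r$ of them, and each has length $\Theta(|u|)$. The rest is again a prefix of a term of the sequence, so we can repeat the step until its length is at most $|w_{m+s}|$. As the lengths decrease geometrically, each index is used a bounded number of times.

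Apply this to $w_N$ without its last letter. We obtain a path in $R$ from the first cut to the position $1-O(\lambda^{-N})$ with boundedly many tiles of each depth. It is $C$-coarse for some $C$ independent of $N$. By Lemma~\ref{coarse}(2), all its tiles are in $B$ for a suitable $K$.

It follows from (1) that each point of $[0,1)$ lies in arbitrarily short tiles of $B$. So every node of positive length has a tile of $B$ among its descendants. The least relative depth of such a tile depends only on the letter of the node and on the state that a deterministic automaton for $B$ reaches at it. It is therefore bounded. Since every interval contains a node of comparable length, we get (2).
\end{proof}

\section{Paths and power series}

Let $I\subset(0,1)$ be a closed interval, and let $H$ consist of those tiles of some regular set that have an endpoint in $I$. A \emph{self-similarity} is an increasing contracting similarity $t$ with $tI\subset I$, together with an isomorphism of the graph $H$ onto its subgraph of tiles with an endpoint in $tI$ which acts on intervals as $t$. We say that $H$ is \emph{self-similar} if every subinterval of $I$ contains $tI$ for some self-similarity $t$. In this section $H$ is self-similar, all tiles and paths are in $H$, and all points are in $I$.

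Let $H_y$ be the set of tiles containing the point $y$. A tile \emph{reaches} $y$ if some tile of $H_y$ is reachable from it. We study reachability by the usual device of counting paths. Put
\[
P(e,f)=\sum_{\pi}z^{|\pi|},
\]
where $\pi$ runs over the paths from $e$ to $f$ and $|\pi|$ is the number of arcs. A gap of length $\gamma$ filled by $k$ tiles contains a tile of length at least $\gamma/k$. By induction on $k$, there are only finitely many such fillings. Hence $P(e,f)$ is a well defined element of the field $\K=\Q((z))$.

For a tile $e$ starting at or before $y$, let
\[
[e]_y=\bigl(P(e,f)\bigr)_{f\in H_y}\in\K^{H_y}.
\]
We extend this notation linearly to \emph{combinations}, that is, finite formal $\K$-linear combinations of tiles. If $e$ starts at or before $x$ and $x\leq y$, then every path from $e$ to $H_y$ has exactly one tile in $H_x$. Thus
\begin{equation}\label{transport}
[e]_y=\sum_{f\in H_x}P(e,f)\,[f]_y,
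\end{equation}
where the sum converges $z$-adically in each coordinate. In particular, $[\xi]_x=0$ implies $[\xi]_y=0$ for a combination $\xi$. For a self-similarity $t$, all tiles of a path from $te$ to $H_{ty}$ have an endpoint in $tI$, whence
\begin{equation}\label{scaling}
[t\xi]_{ty}=t[\xi]_y.
\end{equation}

Let $tI$ lie in the interior of $I$, and let $x$ be the fixed point of $t$. Then $t$ maps $H_x$ into itself, and all sufficiently short tiles of $H_x$ are images. So $H_x$ is a disjoint union of finitely many \emph{orbits} $\{f,tf,t^2f,\dots\}$. In other words, the combinations of tiles of $H_x$ form a free module of finite rank over the polynomial ring $\K[t]$.

We say that a tile $e$ is \emph{thin up to $y$} if for every $\varepsilon>0$ there is $\delta>0$ with the following property: every path of length at least $\varepsilon$ which lies to the left of $y$ and consists of tiles reachable from $e$ contains a tile of length at least $\delta$. Tiles reachable from $e$ are then thin up to $y$ as well.

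\begin{lemma}\label{thin}\
\begin{enumerate}
\item A tile that starts in $I$ to the left of $y$ and does not reach $y$ is thin up to every point.
\item Let $x_0\leq x_1<y$, and let $e$ start at or before $x_0$ and be thin up to $y$. Then the vectors $[f]_y$, where $f$ is reachable from $e$ and starts at or before $x_1$, span a space of finite dimension. Moreover, there is a finite set $Z$ of tiles reachable from $e$ such that, for every $x\in[x_0,x_1]$, the vector $[e]_y$ is in the span of the vectors $[f]_y$, $f\in Z\cap H_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All tiles reachable from the given one lie to the left of $y$. There are finitely many intervals such that each path of length at least $\varepsilon$ covers one of them. So it suffices to consider paths covering a fixed interval $J$ to the left of $y$. Choose $t$ with $tI$ in the interior of $J$. Let $x$ be its fixed point, and let $x'>x$ be an interior point of $J$. Each path in question contains a tile of $H_x$ that reaches $x'$ but not $y$. If $f\in H_x$ does not reach $y$, then $t^jf$ does not reach $t^jy$, and $t^jy<x'$ for large $j$. Hence each orbit contains only finitely many tiles that reach $x'$ but not $y$. We take for $\delta$ the least of their lengths.

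(2) Consider a path from such an $f$ to $H_y$. Either its last tile or the rest of it has length at least $(y-x_1)/2$. So it contains one of finitely many long tiles $g$. Splitting the paths at the first long tile, we see that $[f]_y$ is in the span of the vectors $[g]_y$.

A subspace of $\K^{H_y}$ of finite dimension is defined by linear equations, each involving finitely many coordinates. It is therefore closed under coordinatewise limits. By \eqref{transport}, the vector $[e]_y$ is in the span of finitely many $[f]_y$ with $f\in H_x$ reachable from $e$. These tiles contain all points of a right neighborhood of $x$. For $x>x_0$, the same argument with tiles regarded as intervals $(\alpha,\beta]$ covers a left neighborhood of $x$. The claim follows by the compactness of $[x_0,x_1]$.
\end{proof}

The next two lemmas say that only finitely many dimensions disappear, and only finitely many appear, on a given scale.

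\begin{lemma}\label{kernel}
Let $x_1<y'<y$. Let $\xi$ run over the combinations of tiles which start at or before $x_1$ and are thin up to $y'$, subject to $[\xi]_y=0$. Then the vectors $[\xi]_{y'}$ form a space of finite dimension.
\end{lemma}

\begin{proof}
Choose $t$ with $tI\subset(x_1,y')$, and let $x$ be its fixed point. By Lemma~\ref{thin}(2), we can replace $\xi$ with a combination of tiles of $H_x$ without changing $[\xi]_{y'}$, hence without changing $[\xi]_y$. Let $N_y$ be the space of all combinations $\xi$ of tiles of $H_x$ with $[\xi]_y=0$. By \eqref{transport} and \eqref{scaling}, we have $tN_y\subseteq N_{ty}\subseteq N_y$. So $N_y$ is a submodule of a free $\K[t]$-module of finite rank, and $N_y/t^kN_y$ has finite dimension for every $k$. It remains to note that $t^kN_y\subseteq N_{y'}$ as soon as $t^ky\leq y'$.
\end{proof}

A \emph{frame} is a quadruple $\FR=(W,x_0,x_1,y)$, where $W\subseteq I$ is a closed interval and $x_0<x_1<y$ are interior points of $W$. A tile is \emph{admissible} for $\FR$ if it lies in $W$, starts at or before $x_1$, and is thin up to the right end of $W$. We denote by $\res{\xi}_\FR$ the restriction of $[\xi]_y$ to the tiles lying in $W$. Only finitely many coordinates are omitted. Let $U_1(\FR)$ be the span of the vectors $\res e_\FR$ with $e$ admissible, and let $U_0(\FR)$ be the span of those for which $e$ starts at or before $x_0$. For tiles lying in $W$, all these notions depend only on the graph of tiles lying in $W$ and on their positions.

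\begin{lemma}\label{cokernel}
The space $U_1(\FR)/U_0(\FR)$ has finite dimension.
\end{lemma}

\begin{proof}
Choose $t$ with $tI\subset(x_1,y)$. Let $x$ be its fixed point and $r$ the number of orbits in $H_x$. Let $c$ be the finite number of tiles of $H_{x_0}$ that do not lie in $W$. Suppose that $e_1,\dots,e_m$ are admissible and that their vectors are independent modulo $U_0(\FR)$. We show that $m\leq r+c$. Note that $t^ie_j$ starts to the left of $t^{i+1}I$ and is thin up to the right end of $t^iW$. Put $y_k=t^ky$, and let $V_k$ be the span of the vectors
\[
[t^ie_j]_{y_k},\qquad 0\leq i\leq k,\quad 1\leq j\leq m.
\]

We first bound $\dim V_k$ from below. Let $V'_k$ be spanned by the vectors with $i<k$. Since $y_k<y_{k-1}$, we have $\dim V_k'\geq\dim V_{k-1}$ by \eqref{transport}. By Lemma~\ref{thin}(2), the space $V'_k$ is contained in the span of vectors $[f]_{y_k}$, where $f$ contains $t^kx_0$ and is thin up to the right end of $t^kW$. Restrict these vectors to the tiles lying in $t^kW$, and apply $t^{-k}$. If $f$ lies in $t^kW$, the result is in $U_0(\FR)$. If it does not, the result is zero unless $f$ ends in $t^kW$, and there are at most $c$ such tiles. On the other hand, $[t^ke_j]_{y_k}$ becomes $\res{e_j}_\FR$. Hence $\dim V_k\geq\dim V'_k+m-c$, and so
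\[\dim V_k\geq(m-c)k.\]

For an upper bound, let $X$ be the set of tiles of $H_x$ reachable from some $e_j$. By Lemma~\ref{thin}(2), the space $V_k$ is contained in the span of the vectors $[t^if]_{y_k}$ with $f\in X$ and $i\leq k$. An orbit having finitely many tiles in $X$ contributes $k+O(1)$ vectors. Suppose that the orbit $\{f,tf,\dots\}$ has infinitely many tiles in $X$. By Lemma~\ref{thin}(2) again, their vectors at $y$ are dependent. So $[p(t)f]_y=0$ for a nonzero polynomial $p$. Then $[t^ip(t)f]_{y_k}=0$ for all $i\geq k$, and the whole orbit spans a space of dimension at most $k+\deg p$ at $y_k$. Altogether $\dim V_k\leq rk+O(1)$, and we let $k$ tend to infinity.
\end{proof}

\begin{theorem}\label{continuation}
Let $H$ be self-similar, and let $\bar x_0<\bar x_1<\bar y$ be interior points of $I$. There is $C$ such that the first tile of every $C$-fine path beginning in $[\bar x_0,\bar x_1]$ reaches $\bar y$.
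\end{theorem}

\begin{proof}
We attach a nested sequence of frames $\FR_n$, $n\geq n_0$, with intervals $W_n$, to each $x\in[\bar x_0,\bar x_1]$. The first one is $\FR_{n_0}=(I,\bar x_0,\bar x_1,\bar y)$. For $n>n_0$, let $[p,q)$ be the interval of the node of row $n$ that contains $x$, and put
\[
\FR_n=\bigl([p-\lambda^{-n},\,q+3\lambda^{-n}],\ p,\ q,\ q+\lambda^{-n}\bigr).
\]
Here $n_0$ is a large constant, chosen so that these intervals lie in $I$ to the left of $\bar y$.

The tiles lying in $W_n$ have depth at least $n-d$, for a constant $d$. Since $H$ comes from a regular set, they are determined by the letters and the automaton states at boundedly many nodes of row $n-d$. Hence the pairs $(\FR_n,\FR_{n+1})$ have only finitely many types, up to similarities that preserve the graph of tiles lying in $W_n$.

Let $M(\FR_n)$ be the span of the vectors $\res g_{\FR_n}$ over all admissible $g$ of length at least $\delta_0\lambda^{-n}$. It has finite dimension. By Lemma~\ref{cokernel}, we can fix $\delta_0>0$ so that, for all our frames,
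\begin{equation}\label{split}
U_1(\FR_n)=U_0(\FR_n)+M(\FR_n).
\end{equation}

Let $e$ be a tile that starts at $x$ and does not reach $\bar y$. By Lemma~\ref{thin}(1), it is admissible for $\FR_n$ whenever it lies in $W_n$. We claim that there is $\delta>0$, independent of $e$, such that for every such $n$
\begin{equation}\label{invariant}
\res{e-\xi}_{\FR_n}\in M(\FR_n),
\end{equation}
where $\xi$ is a combination of admissible tiles which contain $x$ and have length at least $\delta\lambda^{-n}$. For $n=n_0$ we take $\xi=0$, since $[e]_{\bar y}=0$.

To prepare the induction step, consider consecutive frames $\FR=\FR_n=(W,x_0,x_1,y)$ and $\FR'=\FR_{n+1}=(W',x_0',x_1',y')$. Only finitely many tiles $f$ lying in $W$ meet $[x_0',x_1']$ without lying in $W'$. Let $M^+$ be the span of $M(\FR)$ and of their vectors $\res f_\FR$. Let $E$ be the space of combinations $\eta$ of tiles admissible for $\FR'$ such that $\res\eta_\FR\in M^+$. The vectors $[\eta]_y$, $\eta\in E$, form a space of finite dimension. By Lemma~\ref{kernel}, so do the vectors $[\eta]_{y'}$, and hence also the vectors $\res\eta_{\FR'}$.

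By \eqref{split}, the latter vectors are spanned modulo $M(\FR')$ by finitely many $\res g_{\FR'}$, with $g$ admissible and starting at or before $x_0'$. Apply Lemma~\ref{thin}(2) to these tiles $g$. We can discard the resulting tiles that do not lie in $W'$, because they extend beyond its right end and their restricted vectors vanish. We obtain a finite set $Z$ of tiles admissible for $\FR'$ such that
\begin{equation}\label{step}
\res\eta_{\FR'}\in M(\FR')+\sum_{f\in Z\cap H_x}\K\res f_{\FR'}
\qquad\text{for all $\eta\in E$ and $x\in[x'_0,x'_1]$.}
\end{equation}
This property of $Z$ depends only on the type of the pair. We can therefore fix $\delta\leq\delta_0$ such that the tiles of $Z$ always have length at least $\delta\lambda^{-n-1}$.

Now suppose that \eqref{invariant} holds and that $e$ lies in $W'$. Let $\xi'$ be the part of $\xi$ formed by tiles lying in $W'$. Then $e-\xi'\in E$, and \eqref{step} gives \eqref{invariant} for $n+1$. This proves the claim.

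Finally, let $e$ be the first tile of a $C$-fine path $\pi$. Choose $n>n_0$ so that $\pi$ extends beyond the right end of $W_n$, while $\lambda^{-n}$ is at least a fixed fraction of the length of $\pi$. The tiles of $\pi$ have length $O(\lambda^{-n}/C)$. So, for large $C$, the tile $e$ lies in $W_n$, and so does the subpath $\pi'$ of $\pi$ from the tile $f$ containing $q+\lambda^{-n}$ to the tile containing $q+2\lambda^{-n}$.

The coordinate of $\res e_{\FR_n}$ at $f$ is nonzero. By \eqref{invariant}, the tile $f$ is reachable from an admissible tile of length at least $\delta\lambda^{-n}$. Each type of frame has finitely many such tiles, and they are thin up to the right end of $W_n$. Since $\pi'$ has length at least $\lambda^{-n}$, it contains a tile of length at least $\delta'\lambda^{-n}$, where $\delta'>0$ is a constant. This is impossible for large $C$.
\end{proof}

\section{Locally catenative systems}

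We return to the graph of all tiles of an aligned system. Self-similar sets are supplied by the following observation.

\begin{lemma}\label{interval}
There is a closed interval $I_0\subset(0,1)$ such that, for every tile $e$, the map $t_e$ takes the tiles with an endpoint in $I_0$ onto the tiles with an endpoint in $t_eI_0$.
\end{lemma}

\begin{proof}
Take $j$ with $\lambda^{-j}<1/4$, and let $I_0\subseteq[1/3,2/3]$ contain no cut of row $j$. If $e$ has depth $n$, then a tile with an endpoint in $t_eI_0$ has depth greater than $n+j$. Hence it lies in the interior of $e$.
\end{proof}

\begin{theorem}\label{regular}
For every aligned system, the set $R$ is regular.
\end{theorem}

\begin{proof}
It suffices to find a regular set $D\subseteq R$ and $C$ such that $R\setminus D$ contains no $C$-fine path. Indeed, each tile of $R\setminus D$ is then the last tile of a $C$-coarse path beginning at the first cut or at the final cut of a tile of $D$. By Lemma~\ref{coarse}, the set $R$ consists of $D$ and of the tiles of positive depth whose initial cut is reached from one of these cuts by an ascent and a descent. So it is regular.

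If $D=\emptyset$ does not work, then $R$ contains $C$-fine paths for every $C$, which we now assume. The set of all tiles with an endpoint in $I_0$ is self-similar. Take a tile $e$ in the interior of $I_0$, and an interior point $\bar y$ beyond its right end. If $\pi$ is a sufficiently fine path in $R$, then the first tile of $t_e\pi$ reaches $\bar y$ by Theorem~\ref{continuation}. So there is a path that begins at the initial cut of $e$ with a tile deeper than $e$, and ends beyond $e$. Read in a deep row, it gives the hypothesis of Lemma~\ref{base}. Let $B$ be the set provided by that lemma.

The \emph{pattern} of a tile $e\in B$ is the set of tiles $f$ with $t_ef\in B$. It is determined by the automaton states at the nodes of $e$, so there are finitely many patterns. Choose $e_0\in B$ whose pattern is maximal under inclusion, and call a tile of $B$ \emph{full} if it has the same pattern as $e_0$. Full tiles form a regular set. If $e$ is full and $g\in B$, then the pattern of $t_ge$ contains that of $e$ by Lemma~\ref{base}(1). Hence
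\begin{equation}\label{full}
t_ge\ \text{ is full whenever $e$ is full and $g\in B$.}
\end{equation}
In particular, every interval contains a full tile of comparable length. For a full $e$, put $\tau_e=t_et_{e_0}^{-1}$. This map preserves, in both directions, membership in $B$ and fullness. By Lemma~\ref{interval}, it takes the tiles with an endpoint in $I_1=t_{e_0}I_0$ onto those with an endpoint in $\tau_eI_1$.

Choose a full tile $e_1$ whose closure is in the interior of $I_1$. Put $t=\tau_{e_1}$, and let $x$ be the fixed point of $t$. It is not an endpoint of any tile, since a longest such tile would be the image of a longer one. Let $X$ be the set of tiles which contain $x$ and lie on a path beginning at the initial cut of some tile of $B$ contained in $I_1$. Then $tX\subseteq X$, and $\tau_eX\subseteq R$ for every full $e$. As $X$ meets finitely many orbits, we have $X=\bigcup_{i\geq0}t^iF$ for a finite set $F$. Define
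\[
D=\bigcup_{e\text{ full}}\tau_eF.
\]
This set is regular. Since each $t^i$ is of the form $\tau_e$ with $e$ full, we have $X\subseteq D\subseteq R$.

Let $I\subseteq I_1$ be a small closed interval with $x$ in its interior. We claim that
\begin{equation}\label{preserve}
\tau_ef\in D\iff f\in D
\end{equation}
for every full $e$ and every tile $f$ with an endpoint in $I$. Indeed, if $\tau_ef\in\tau_{e'}F$ with $e'$ full, then $e'$ contains $\tau_ef$ and is longer by at most a constant factor. Since $x$ is not an endpoint, we can make $f$ as short as we like by shrinking $I$. Then $e'$ lies in the interior of $e$. Thus $e'=\tau_ee''$ with $e''$ full, and $f\in\tau_{e''}F$. The converse is symmetric. By \eqref{preserve}, the set $H$ of tiles outside $D$ with an endpoint in $I$ is self-similar.

Fix a tile $g\in B$ whose closure is in the interior of $I$ and to the left of $x$. Let $C$ be the constant of Theorem~\ref{continuation} for $H$, the two endpoints of $g$, and $\bar y=x$. Suppose that $R\setminus D$ contains arbitrarily fine paths. Such a path covers a full tile $e$ of comparable length. If it is fine enough, its tiles lying in $\tau_eI$ form a $C$-fine path $\pi$. By \eqref{full}, the tile $e'=t_ge$ is full. Hence the path $t_g\pi=\tau_{e'}\tau_e^{-1}\pi$ avoids $D$ by \eqref{preserve}. It lies in $g$, so its first tile is joined within $H$ to a tile $f$ containing $x$.

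But the first tile of $\pi$ is in $R$. Therefore the first tile of $t_g\pi$, and with it $f$, lies on a path beginning at the initial cut of $g$. We get $f\in X\subseteq D$, contrary to $f\in H$. So $D$ has the required property.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
It is decidable whether a given D0L system is locally catenative.
\end{theorem}

\begin{proof}
As explained in Section 2, we can suppose that the system is infinite and that $h$ is injective. By Lemmas~\ref{power} and~\ref{recurrent}, it is enough to decide the question for those systems $(h^p,w)$, $p\leq|A|$, whose language is uniformly recurrent, and we can find them. The periodic ones are covered by Lemma~\ref{periodic}. By Lemma~\ref{aligned}, each of the others can be replaced with an aligned system.

For an aligned system we run two searches in parallel. The first one looks for a formula. The second one enumerates finite automata and looks for a regular set $S$ of tiles such that
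\begin{itemize}
\item $S$ contains all tiles of positive depth that begin at the first cut;
\item every arc starting in $S$ ends in $S$; and
\item no tile of $S$ ends at the last cut.
\end{itemize}
These are first-order statements about regular relations, so they can be checked for each automaton. Such a set contains $R$, and by Lemma~\ref{criterion} it shows that there is no formula. Conversely, if there is no formula, then $S=R$ satisfies the three conditions, and it is regular by Theorem~\ref{regular}. Hence exactly one of the searches terminates.
\end{proof}

The monoid generated by the words $w_k$ is finitely generated if and only if it is generated by $w_0,\dots,w_{n-1}$ for some $n$, that is, if and only if there is a formula (cf. \cite{Vitanyi}). This gives the following reformulation.

\begin{corollary}
Given $h:A^*\to A^*$ and $w\in A^*$, it is decidable whether the smallest $h$-invariant submonoid of $A^*$ containing $w$ is finitely generated.
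\end{corollary}

\begin{remark}
If a formula exists, one with the least $n$ is found by exhaustive search. This least $n$ is therefore bounded by a computable function of the size of the system. Our proof gives no explicit bound, since Theorem~\ref{regular} relies on compactness and says nothing about the size of the automaton.
\end{remark}

Let us finally illustrate the two branches of the algorithm. The morphisms $a\mapsto bab$, $b\mapsto aba$ and $a\mapsto aba$, $b\mapsto bab$ generate from $w=a$ the same periodic language and the same lengths $3^k$. The first system satisfies
\[w_2=w_0w_1w_0w_1w_0.\]
The second has no formula, because all its terms begin and end with $a$, while $aa\notin L$. Thus the conditions on residues in Lemma~\ref{periodic} cannot be omitted.

For an aperiodic example, take $h(a)=ab$, $h(b)=ba$ and $w=ab$. For $k\geq1$, the word $w_k$ contains $bb$, which occurs only across the boundary of two images of letters. It follows that the system is aligned. Let $S$ be the set of tiles with addresses $0^{n+1}$, $n\geq1$, that is, of the prefixes $ab$ of the rows of positive depth. The final cut of such a tile is followed by $b$ in every row that contains it. So no arc starts in $S$, and $S$ certifies that no term of the Thue--Morse sequence $ab,abba,\dots$ is a product of earlier ones.

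\end{document}
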